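\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A local formula for the jump of plurigenera]{A local formula for the jump of plurigenera in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,B)\to\Spec R$ be a smooth family of pairs of any dimension over a DVR of characteristic $p>0$, with log smooth generic fiber, index prime to $p$, and $K_{X_k}+B_k$ semiample. We prove that the limit of $P_m(X_k,B_k)/P_m(X_K,B_K)$, finite or not, is the degree of a field extension determined by the formal neighborhood of the generic Iitaka fiber of $X_k$. For families over a curve, we also show that a jump of the Kodaira dimension forces the obstructions on this neighborhood to grow at least linearly. Neither the MMP nor the Abundance Conjecture is assumed.
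\end{abstract}

\maketitle

\section{Introduction}

Plurigenera are constant in smooth projective families of complex varieties, by a theorem of Siu (\cite{Siu}) which has recently been extended to K\"ahler families (\cite{LPWZ}). When the special fiber has semiample canonical divisor the result goes back to Levine (\cite{Lev}), and it says that the Iitaka fibration deforms together with the variety.

The situation changes over a DVR $R$ whose residue field $k$ has characteristic $p>0$. Brivio (\cite{Bri}) constructed families of elliptic surface pairs for which $P_m(X_k,B_k)/P_m(X_K,B_K)$ tends to any prescribed power of $p$, and Koll\'ar (\cite{Kol}) used a similar jump to produce pathological families of stable threefolds. Positive results in dimensions two and three can be found in \cite{EH,BBS}. These examples raise two questions: what determines the limit of this ratio, and can it be infinite? An infinite limit means that the Kodaira dimension jumps. This does not happen for surfaces (\cite{KU}). For a special fiber with semiample canonical divisor it is also excluded whenever abundance holds on the generic fiber; see \cite{BWX} for threefolds with $p>42$, and \cite{OAI} for the announced result in characteristic zero. In equicharacteristic $p$ and higher dimension, abundance is open.

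We answer the first question in every dimension, for semiample special fibers, and we reduce the second one to a growth estimate along a single subvariety. We call a smooth projective family of pairs $(X,B)$ \emph{admissible} if the coefficients of $B$ lie in $[0,1]\cap\mathbb Z_{(p)}$ and the support of $B_K$ has simple normal crossings over $K$. Nothing is required of the singularities of $B_k$, and $B=0$ is allowed.

Suppose that $K_{X_k}+B_k$ is semiample. Let $g\colon X_k\to Z$ be its Iitaka fibration, and let $F$ be the generic fiber of $g$, which need not be smooth, nor even geometrically reduced. Let $\varpi$ be a uniformizer of $R$, and let $F_b$ be the topological space $F$ endowed with the restriction of $\cO_X/\varpi^b$. We set
\[
E_b:=\operatorname{im}\bigl(H^0(F_b,\cO)\to H^0(F,\cO)=k(Z)\bigr),\qquad \delta(b):=[k(Z):E_b].
\]
The ring $E_b$ contains $k(Z)^{p^e}$ as soon as $p^e\geq b$. Hence it is a field, and $\delta(b)$ is a nondecreasing sequence of powers of $p$ with $\delta(b)\leq (pb)^{\dim Z}$. We write $\delta(\infty)$ for its supremum.

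\begin{theorem}\label{thm:formula}
Let $R$ be an excellent DVR of characteristic $p>0$, with algebraically closed residue field $k$ and fraction field $K$. Let $(X,B)\to\Spec R$ be an admissible family such that $K_{X_k}+B_k$ is semiample. Then
\[
\lim_{m}\frac{P_m(X_k,B_k)}{P_m(X_K,B_K)}=\delta(\infty),
\]
where $m\to\infty$ through sufficiently divisible values, and the ratio is $\infty$ if its denominator vanishes. In particular, $\kappa(X_K,B_K)=\kappa(X_k,B_k)$ if and only if $\delta$ is bounded.
\end{theorem}

Thus the degenerate fibers of $g$ need not be examined. When the family is defined over a curve much less than boundedness is needed, and different closed fibers can be used together. We call a closed point $t$ \emph{good} if $K_{X_t}+B_t$ is semiample. We write $F_t$ and $\delta_t$ for the objects above at $t$, and $\deg F_t$ for the degree of $F_t$ with respect to a fixed relatively ample divisor.

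\begin{theorem}\label{thm:gap}
Let $(X,B)\to U$ be an admissible family over a smooth curve over an algebraically closed field of characteristic $p>0$. Suppose that the Kodaira dimension of some good fiber is larger than that of the generic fiber. Then there is a constant $c$ such that
\[
\sum_{t\in T}b_t\leq c\cdot\max_{t\in T}\bigl(\delta_t(b_t)\deg F_t\bigr)
\]
for every nonempty finite set $T$ of good points and all integers $b_t\geq1$.
\end{theorem}

Consequently, all good fibers have the Kodaira dimension of the generic fiber as soon as $\liminf_b\delta_t(b)/b=0$ for one good $t$. The same holds if the number of good $t$ with $\deg F_t\leq H$ is not $O(H)$. In Kodaira dimension one, it is therefore enough to improve the trivial bound $\delta(b)\leq pb$ by an unbounded factor. We stress that we do not prove that $\delta$ is always bounded, as the Abundance Conjecture predicts, so the second question above is not settled here.

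Both proofs compare two estimates for the jets of sections of $m(K_X+B)+A$, with $A$ ample. If the Iitaka fibration does not deform numerically, these sections generate many jets on the generic fiber. On the other hand, taking jets commutes with multiplication by high $p$-th powers, so only a few jets are generated modulo a large power of $\varpi$.

Several ingredients are borrowed. The lower bound adapts to characteristic $p$ the differentiation method of \cite{EKL}, in the form used for successive minima and infinitesimal Okounkov bodies in \cite{AI,FL}. Lemma \ref{lem:height} is a variant of Patakfalvi's semipositivity argument (\cite{Pat}), and the proof of Theorem \ref{thm:gap} is an instance of the determinant method (\cite{BP}). The use of Frobenius to lift sections to thickenings of a would-be fiber is classical; see \cite{Tot}.

\section{Preliminaries}

\subsection{Notation and conventions}

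\begin{itemize}
\item $k$ is algebraically closed of characteristic $p>0$. Completing $R$ changes neither the plurigenera nor $\delta$, so we assume $R=k[[\varpi]]$. Its fraction field is then uncountable.
\item The base of a family is $\Spec R$ or a smooth curve $U$, and $K$ is its function field. The morphism from $X$ to the base is smooth and projective, with geometrically connected fibers of dimension $n$, and $B$ has no vertical components. We set $P_m(X_u,B_u):=h^0(X_u,\lfloor m(K_{X_u}+B_u)\rfloor)$.
\item We fix $r$ prime to $p$ with $rB$ integral, and set $L:=r(K_X+B)$. We always assume that $L$ is semiample on a closed fiber, with Iitaka dimension $\nu$. Then $L_K$ is nef, of numerical dimension $\nu$. We set $d:=n-\nu$.
\item $A$ is a relatively ample divisor, $A_m:=mL+A$, and $\deg F:=(A|_F)^d$, computed over $k(Z)$. We are free to replace $A$ by a multiple.
\item Fujita's theorem (\cite{Fuj}) states that a coherent sheaf has no higher cohomology after twisting by a large fixed multiple of $A$ plus an arbitrary nef divisor. We apply it on $X_K$, and on $X_K\times X_K$ to the ideal of the diagonal. Thus we may assume that, for all nef Cartier divisors $N,N'$ on $X_K$, the divisor $A+N$ is very ample without higher cohomology, and that
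\begin{equation}\label{eq:mult}
H^0(A+N)\otimes H^0(A+N')\to H^0(2A+N+N')
\end{equation}
is surjective. The ideal of $X_K$ in the embedding given by $A_m$ is then $(n+2)$-regular, so $X_K$ is cut out by forms of degree $n+2$.
\end{itemize}

\subsection{Nef divisors and fibrations}

We say that $L_K$ is \emph{numerically abundant} if $X_{\overline K}$ is dominated by an algebraic family of $d$-dimensional subvarieties on which $L$ is numerically trivial. This is automatic if $\nu=0$ or $\nu=n$. The next statement is standard (compare \cite{Kaw}); we include a proof which needs no resolution of singularities.

\begin{lemma}\label{lem:descent}
Let $\phi\colon V\to S$ be an equidimensional morphism of normal projective varieties over an infinite field, with $\phi_*\cO_V=\cO_S$. Let $M$ be a nef Cartier divisor on $V$ which is torsion on the generic fiber. Then $M\sim_\bQ\phi^*D$ for a nef $\bQ$-Cartier $\bQ$-divisor $D$.
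\end{lemma}

\begin{proof}
We may assume that the relative dimension $e$ is positive. Write $M\sim_\bQ G$ with $G$ vertical. By equidimensionality, Weil divisors on $S$ can be pulled back, and each component of $G$ dominates a prime divisor of $S$. Let $D$ be the largest $\bQ$-divisor such that $G':=G-\phi^*D\geq0$.

Consider the fiber over a codimension one point of $S$. Since $M$ is nef and has degree zero on the generic fiber, it has degree zero on every component of this fiber. The fiber is connected, and $G'$ omits one of its components. If $G'$ contained another one, it would restrict to a nonzero effective divisor on some omitted component, which is impossible. Hence $G'=0$.

Given $s\in S$, the intersection of $e$ general hypersurfaces of $V$ is finite over a neighborhood of $s$. Take the norm of a multiple of $M$ along the normalization of one of its components there. This is a line bundle near $s$ which agrees with a positive multiple of $D$ on the regular locus. So $D$ is $\bQ$-Cartier, and it is nef because its pullback is.
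\end{proof}

\subsection{Jets at the generic point}

Let $J^N(M)$ denote the bundle of relative jets of order $<N$ of a line bundle $M$. Let $\rho(m,j,N)$ be the generic rank of
\[
H^0(X_K,jA_m)\otimes\cO_{X_K}\to J^N(jA_m).
\]
Set $\bK:=K(X_K)$, and choose a separating transcendence basis $x_1,\dots,x_n$ of $\bK/K$, with Hasse derivatives $D^\alpha$. The Taylor expansion
\[
\tau\colon\bK\to\bK[[y_1,\dots,y_n]],\qquad \tau(f)=f(x+y)=\sum_\alpha D^\alpha(f)\,y^\alpha,
\]
is the expansion at the tautological $\bK$-point $x$ of $X_\bK$.

\begin{proposition}\label{prop:jets}
Suppose that $L_K$ is not numerically abundant. There is $c_0>0$, depending only on the numbers $L_K^i\cdot A_K^{n-i}$, such that for every $\epsilon\in(0,1]$ and every $m$ sufficiently large with respect to $\epsilon$,
\[
\liminf_{j\to\infty}\ j^{-n}\rho(m,j,\lceil\epsilon mj\rceil)\geq c_0\,\epsilon^{\nu-1}m^\nu.
\]
\end{proposition}

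\begin{proof}
We have $0<\nu<n$. Fix $C\geq1$ such that $m^\nu\leq A_m^n\leq Cm^\nu$ and $A_m\cdot A^{n-1}\leq Cm$ for all $m\geq1$.

Trivialize $A_m$ by a rational section defined over $K$. Then $W_j:=H^0(X_\bK,jA_m)$ is a subspace of $\bK[[y]]$ spanned by series of the form $\tau(f)$. Order the monomials by total degree and then lexicographically, and let $\Gamma_j\subset\mathbb N^n$ be the set of smallest exponents of nonzero elements of $W_j$. Then
\[
\rho(m,j,N)=\#\{\alpha\in\Gamma_j:|\alpha|<N\}.
\]
As $A$ and $A_m$ are very ample, we have $|\alpha|\leq Cmj$ for $\alpha\in\Gamma_j$, and $\Gamma_1$ contains $0$ and the basis vectors $e_i$. By \cite{KK}, the closure $\Delta$ of $\bigcup_j\Gamma_j/j$ is a convex body of volume $A_m^n/n!$. Moreover, if $\Delta'$ is a compact subset of its interior, then $\Gamma_j\supset j\Delta'\cap\mathbb Z^n$ for $j\gg0$.

We claim that $\Gamma_j$ is stable under replacing a coordinate by zero. The substitution
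\[
\sum c_\alpha(x)y^\alpha\longmapsto\sum c_\alpha(x-z)(y+z)^\alpha
\]
fixes each $\tau(f)$. So its coefficient of $z^\beta$ is an operator which preserves $W_j$. Apply this operator to an element with smallest exponent $\alpha$, taking $\beta=\alpha_ie_i$. Terms which involve a derivative of a coefficient have degree greater than $|\alpha|-|\beta|$. Since $\binom{\alpha}{\beta}=1$, the result has smallest exponent $\alpha-\beta$, as claimed.

Let $w_i$ be the maximum of the $i$-th coordinate on $\Delta$. By the claim, $\Delta$ contains the simplex with vertices $0,w_1e_1,\dots,w_ne_n$. It is contained in $\prod[0,w_i]$, so $\prod w_i\geq m^\nu/n!$. Also $w_i\leq Cm$.

Suppose first that at most $\nu-1$ of the $w_i$ exceed $\epsilon m$. Then
\[
\vol\bigl(\Delta\cap\{|\alpha|<\epsilon m\}\bigr)\geq\frac1{n!}\prod_i\min(w_i,\epsilon m)\geq\frac{m^\nu}{(n!)^2}\Bigl(\frac\epsilon C\Bigr)^{\nu-1},
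\]
which is the required estimate.

It remains to exclude that, for arbitrarily large $m$, at least $\nu$ of the $w_i$ exceed $\epsilon m$. In that case the claim gives $j$ and $\sigma_1,\dots,\sigma_\nu\in W_j$ whose smallest monomials are powers of distinct variables, of degree at least $\epsilon mj$. Passing to the initial ideal preserves the Hilbert--Samuel function, so their common zero locus $Y$ has pure dimension $d$ at $x$.

We now work over $\overline\bK$. Fix an integer $s>C\epsilon^{-\nu}$, independent of $m$. Let $W\subset H^0(A_m)$ be the space of sections of multiplicity at least $s$ at $x$. Some component of $Y$ through $x$ lies in the base locus of $W$. Otherwise the $\sigma_i$, a general member of $W$, and $d-1$ general sections of $A_m$ through $x$ would have an isolated intersection at $x$. Its multiplicity would be at least $(\epsilon mj)^\nu s>j^\nu A_m^n$, contradicting B\'ezout's inequality (\cite[Chapter 12]{Ful}).

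In the embedding given by $A_m$, the base locus of $W$ is the intersection of $X$ with a linear space of dimension less than $\binom{n+s}{n}$. Inside that space it is cut out by forms of degree $n+2$. Thus it has a component $V\ni x$, of dimension $d'\geq d$, whose degree is bounded independently of $m$. Since
\[
m\,L\cdot A^{d'-1}\cdot V\leq A_m^{d'}\cdot V,
\]
we get $L\cdot A^{d'-1}\cdot V=0$ for $m$ large, so the nef divisor $L|_V$ is numerically trivial. Choose a $d$-dimensional subvariety of $V$ through $x$ and spread it out over $\overline K$. As $x$ is the generic point, the resulting family dominates $X_{\overline K}$. This contradicts our assumption.
\end{proof}

\subsection{Iitaka fibration and jets modulo $\varpi^b$}

Let now the base be $\Spec R$, and let $\xi$ be the generic point of $X_k$. Both theorems rest on the next Lemma.

\begin{lemma}\label{lem:key}
Suppose that $L_K$ is not numerically abundant. Let $H\geq1$, and set $c_1:=\min(1,c_0/3p^\nu)$ and $\epsilon:=c_1/H$. Take $m\gg0$ and then $j\gg0$, and set $N:=\lceil\epsilon mj\rceil$ and $\rho:=\rho(m,j,N)$. Then, for every $b$ with $\delta(b)\deg F\leq H$, all the $\rho\times\rho$ minors of
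\[
H^0(X,jA_m)\otimes_R\cO_{X,\xi}\to J^N(jA_m)_\xi
\]
have $\varpi$-adic valuation at least $bN\rho/2$. The choice of $m$ and $j$ does not depend on $b$.
\end{lemma}

\begin{proof}
Let $Q$ be the power of $p$ with $N\leq Q<pN$. Since $[k(Z):E_b^Q]=Q^\nu\delta(b)$, the space $H^0(F,jA_m)$ has dimension
\[
\gamma:=Q^\nu\delta(b)\,h^0(F,jA_m)
\]
over $E_b^Q$. The divisor $L|_F$ is numerically trivial, so $h^0(F,jA_m)\sim j^d\deg F/d!$. Therefore, uniformly in $b$,
\[
\gamma\leq(1+o(1))\,p^\nu c_1\epsilon^{\nu-1}m^\nu j^n\qquad(j\to\infty).
\]
By Proposition \ref{prop:jets} we may assume $\gamma\leq\rho/2$. We may also assume $H^1(F,jA_m)=0$, so that sections of $jA_m$ lift from each $F_i$ to $F_{i+1}$.

Lift a basis of $H^0(F,jA_m)$ over $E_b^Q$ to sections $\sigma_1,\dots,\sigma_\gamma$ on $F_{bQ}$. If $u$ is a function on $F_b$, then $u^Q$ is a well-defined function on $F_{bQ}$. By successive approximation modulo $\varpi$, every section of $jA_m$ on $F_{bQ}$ has the form
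\[
\sum_{i,l}\varpi^l\,u_{il}^Q\,\sigma_i,\qquad u_{il}\in H^0(F_b,\cO).
\]
Taking jets of order $<N$ commutes with multiplication by $\varpi$. It also commutes with multiplication by $u^Q$, because $u^Q\otimes1-1\otimes u^Q$ lies in the $Q$-th power of the ideal of the diagonal. So, modulo $\varpi^{bQ}$, the jets of all global sections lie in a submodule with $\gamma$ generators. Expanding a $\rho\times\rho$ minor multilinearly, we see that it is divisible by $\varpi^{bQ(\rho-\gamma)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:formula}}

We first show that numerical abundance implies $\kappa(L_K)=\nu$. This is false for arbitrary line bundles, and the proof requires a global estimate.

Consider an admissible family over a curve $U$, with smooth compactification $\overline U$. Choose a normal projective compactification $\cX\to\overline U$ to which $L$ and $A$ extend as Cartier divisors, denoted by the same letters. Let $\Phi$ be the fiber over a fixed point $\infty\in\overline U$. Let $h_m$ be the least integer $h\geq0$ such that $H^0(\cX,A_m+h\Phi)$ spans $H^0(X_K,A_m)$ over $K$.

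\begin{lemma}\label{lem:height}
After replacing $A$ by a multiple, we have $h_m=O(m)$.
\end{lemma}

\begin{proof}
Choose $q=p^e>1$ with $q-1=lr$ for an integer $l$. The field $K$ is $F$-finite, and $(X_K,B_K)$ is log smooth with coefficients at most one. So the trace of Frobenius gives a surjection
\[
\operatorname{Tr}\colon \mathrm{Fr}^e_*\cO_{X_K}(-lL)=\mathrm{Fr}^e_*\cO_{X_K}\bigl((1-q)(K_{X_K}+B_K)\bigr)\to\cO_{X_K}.
\]
By Fujita's theorem applied to its kernel, we may assume that
\[
\operatorname{Tr}\colon H^0(X_K,qA_m-lL)\to H^0(X_K,A_m)
\]
is surjective for all $m$. After multiplication by an element of $K^*$, the trace extends to a map $\mathrm{Fr}^e_*\cO_\cX(-lL)\to\cO_\cX(a\Phi)$ for some $a$. Enlarging $a$, we find a basis $u_1,\dots,u_q$ of $K$ over $K^q$ inside $H^0(\overline U,a\infty)$.

For $m\geq1$ we have $qA_m-lL=(q-l)A_m+lA_{m-1}$. Set $h':=(q-l)h_m+lh_{m-1}$. By \eqref{eq:mult}, the sections $\sigma\in H^0(\cX,qA_m-lL+h'\Phi)$ span $H^0(X_K,qA_m-lL)$. Hence the elements $\operatorname{Tr}(u_i\sigma)$ span $H^0(X_K,A_m)$, and
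\[
h_m\leq\frac{(q-l)h_m+lh_{m-1}+a}{q}+1+a.
\]
Thus $h_m-h_{m-1}$ is bounded above.
\end{proof}

For the rest of this section $(X,B)\to\Spec R$ is as in Theorem \ref{thm:formula}.

\begin{lemma}\label{lem:torsion}
Let $\Gamma\to X_{\overline K}$ be a morphism from a smooth projective curve with $\deg L|_\Gamma=0$. Then $L|_\Gamma$ is torsion.
\end{lemma}

\begin{proof}
We first reduce to a family over a curve. After a finite extension of $R$, the morphism is defined over $K$. The family descends to $T=\Spec R_0$ for a finitely generated $k$-subalgebra $R_0\subset R$, and $X_k$ is the fiber over a point $0\in T(k)$. Over a dense open set $T^\circ$, the curve $\Gamma$ spreads out to a smooth family and the pairs are log smooth. The loci in $T^\circ$ where $iL|_{\Gamma_t}$ is trivial, for $i\geq1$, are closed. Suppose they are all proper. Enlarge $k$ so that it is uncountable, and take a smooth curve $U\to T$ whose image contains $0$ and a point of $T^\circ$ outside these loci. This gives a counterexample over $k(U)$.

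So assume that the family is over $U$, that $0\in U$ is good, and that $\Gamma$ is defined over $K=k(U)$. Let $Y\to\overline U$ be a smooth projective surface with generic fiber $\Gamma$ and with a morphism to $\cX$. We pull $L$, $A$ and $\Phi$ back to $Y$. As $L\cdot\Phi=0$, we may add a vertical $\bQ$-divisor to $L$ to obtain a divisor $L'$ orthogonal to all vertical curves. No correction is needed on the fiber $Y_0$, where $L$ is nef.

By Lemma \ref{lem:height} there is an effective divisor on $Y$ linearly equivalent to $mL+A+h_m\Phi$, with $h_m=O(m)$. Let $G$ be its horizontal part. It has at most $A\cdot\Phi$ components, counted with multiplicity. Each of them has degree $O(m)$ with respect to a fixed ample divisor, hence has intersection number $O(m)$ with $K_Y$ and with $A$. By the adjunction formula, $(G-A)^2\geq-Cm$ for a constant $C$.

On the other hand $G-A\sim_\bQ mL'+V$ with $V$ vertical, so
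\[
(G-A)^2=m^2L'^2+V^2\leq m^2L'^2.
\]
Letting $m\to\infty$ we find $L'^2\geq0$. Since $L'\cdot\Phi=\Phi^2=0$, the Hodge index theorem gives $L'\equiv\lambda\Phi$ for some $\lambda\in\bQ$.

For sufficiently divisible $i$, the line bundle $M:=\cO_Y(i(L'-\lambda\Phi))$ lies in $\Pic^0(Y)$, and it agrees with $iL$ on $\Gamma$ and on $Y_0$. It is trivial on $Y_0$, because $iL|_{X_0}$ is pulled back from $Z$ and the image of $Y_0$ in $Z$ is supported at a point. So a power of $M$ lies in the abelian variety
\[
P:=\ker\bigl(\Pic^0(Y)_{\rm red}\to\Pic(Y_0)\bigr)^0_{\rm red}.
\]
An element of $P$ of order prime to $p$ defines an \'etale cyclic cover of $Y$ which splits over $Y_0$. By proper base change it splits over $\Gamma_{\overline K}$. These elements are dense in $P$, so $P_{\overline K}\to\Pic^0(\Gamma_{\overline K})$ is zero. Hence $L|_\Gamma$ is torsion.
\end{proof}

\begin{proposition}\label{prop:abundant}
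If $L_K$ is numerically abundant, then $\kappa(L_K)=\nu$.
\end{proposition}

\begin{proof}
Cut the parameter space of the covering family by general hyperplanes, until its total space is generically finite over $X_{\overline K}$. After a finite base change, flattening and normalization, we obtain morphisms of normal projective varieties
\[
X_{\overline K}\xleftarrow{\ \pi\ }V\xrightarrow{\ \phi\ }S,\qquad\dim S=\nu.
\]
Here $\pi$ is surjective and generically finite, $\phi$ is equidimensional with $\phi_*\cO_V=\cO_S$, and a general closed fiber $V_s$ is a normal variety on which $\pi^*L\equiv0$.

The abelian variety $\Pic^0(V_s)_{\rm red}$ maps with finite kernel to the product of the Jacobians of finitely many smooth curves mapping to $V_s$: take curves which generate the Albanese variety. By Lemma \ref{lem:torsion}, $\pi^*L$ is then torsion on $V_s$. As $\overline K$ is uncountable, it is torsion on the generic fiber of $\phi$.

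Lemma \ref{lem:descent} gives $\pi^*L\sim_\bQ\phi^*D$ with $D$ nef. We have $D^\nu>0$, since $L_K^\nu\cdot A_K^d>0$. Therefore $\kappa(L_K)=\kappa(\pi^*L)=\nu$.
\end{proof}

\begin{proposition}\label{prop:ratio}
If $\kappa(L_K)=\nu$, then $\delta(\infty)$ is finite and $h^0(mL_k)/h^0(mL_K)$ tends to $\delta(\infty)$ for sufficiently divisible $m\to\infty$.
\end{proposition}

\begin{proof}
Let $\mathbb E\subset K(X_K)$ be the field of ratios of sections of multiples of $L_K$. It is the function field of the base of the Iitaka fibration, so it has transcendence degree $\nu$ over $K$ and is algebraically closed in $K(X_K)$. Let $O:=\mathbb E\cap\cO_{X,\xi}$. This is a DVR with uniformizer $\varpi$; we call its residue field $E$.

A unit of $O$ is a ratio of two sections in some $H^0(X,mL)$ which are not divisible by $\varpi$. Such sections vanish nowhere on $F$, because $L|_F\equiv0$. So the elements of $O$ are regular along $F$, and $E\subset k(Z)$. The images of the $H^0(X,mL)$ form a graded linear series on $X_k$ whose dimensions $h^0(mL_K)$ grow like $m^\nu$. By \cite{KK} its field of ratios $E$ has transcendence degree $\nu$, so $k(Z)/E$ is finite.

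Lift a transcendence basis of $E/k$ to $z_1,\dots,z_\nu\in O$. Then $O$ is a localization of the normalization of $R[z_1,\dots,z_\nu]$ in $\mathbb E$. So there is a normal affine $R$-scheme $S^\circ$ of finite type, with integral special fiber, whose local ring at the generic point of that fiber is $O$. The rational map $X\dashrightarrow S^\circ$ is defined on an open set $X^\circ\supset F$. We may assume that $X^\circ_k=g^{-1}(Z^\circ)$ and that $X_k^\circ\to S_k^\circ$ factors through the open set $Z^\circ\subset Z$. Then the special fiber of $X^\circ\times_{S^\circ}\Spec O$ is $F$.

Let $\cG$ be the normalization of the closure of $X^\circ\times_{S^\circ}\Spec O$ in $X\times_R\Spec O$. It is flat and projective over $O$, and $H^0(\cG,\cO)=O$, so its special fiber is connected. The scheme $F$ is open in this fiber and proper over $E$, hence equal to it. Thus $F_b=\cG\otimes O/\varpi^b$, and we have exact sequences
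\[
0\to O/\varpi^b\to H^0(F_b,\cO)\to H^1(\cG,\cO)[\varpi^b]\to0.
\]
Restriction from $F_b$ to $F_1$ acts on the last term as multiplication by $\varpi^{b-1}$. This is zero for $b\gg0$, since $H^1(\cG,\cO)$ is finitely generated. So $E_b=E$ for $b\gg0$, that is, $\delta(\infty)=[k(Z):E]$.

By flatness, the generic fiber $\cG_{\mathbb E}$ has $A$-degree $\delta(\infty)\deg F$. A section of $mL$ not divisible by $\varpi$ vanishes nowhere on $\cG$, so $L$ is torsion on $\cG_{\mathbb E}$. Flatten and normalize the graph of the Iitaka fibration of $L_K$. We get an equidimensional morphism $\phi\colon V\to S$, with $V$ birational to $X_K$ and with generic fiber $\cG_{\mathbb E}$. By Lemma \ref{lem:descent}, the pullback of $L_K$ is $\bQ$-linearly equivalent to $\phi^*D$ with $D$ nef. Writing $L_k\sim_\bQ g^*D_0$, we obtain
\[
D^\nu\cdot\delta(\infty)\deg F=L_K^\nu\cdot A_K^d=L_k^\nu\cdot A_k^d=D_0^\nu\cdot\deg F.
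\]
By asymptotic Riemann--Roch, the ratio in the statement tends to $D_0^\nu/D^\nu=\delta(\infty)$.
\end{proof}

We can now prove Theorem \ref{thm:formula}. If $\kappa(L_K)=\nu$, it is Proposition \ref{prop:ratio}. Otherwise the limit is infinite, and we must show that $\delta$ is unbounded. By Proposition \ref{prop:abundant}, $L_K$ is not numerically abundant. If $\delta$ were bounded, we could apply Lemma \ref{lem:key} with $H=\delta(\infty)\deg F$, and let $b\to\infty$ with $m$ and $j$ fixed. All the $\rho\times\rho$ minors of a map of rank $\rho$ would then vanish, which is absurd. \qed

\section{Proof of Theorem \ref{thm:gap}}

We keep the model $\cX\to\overline U$ of Lemma \ref{lem:height}, and the derivatives $D^\alpha$ on $\bK=k(\cX)$. We first note that for each prime divisor of $\cX$, with valuation $v$, there is a constant $e_v$ such that
\begin{equation}\label{eq:eis}
v(D^\alpha f)\geq v(f)-e_v|\alpha|\qquad\text{for all }f\in\bK\text{ and all }\alpha.
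\end{equation}
Indeed, write $\cO_v$ as a localization of $k[g_1,\dots,g_s]$, and let $\pi$ be a uniformizer. The series $\tau(g_i)$ are algebraic over $\bK(y)$, so by Eisenstein's theorem they have positive $v$-adic radius of convergence. After the substitution $y=\pi^{e_v}y'$ with $e_v\gg0$, we get $\tau(g_i)\in g_i+\pi^2\cO_v[[y']]$. The same congruence then holds for every element of $\cO_v$. Hence $\tau(\pi)/\pi$ and the images of the units of $\cO_v$ are units of $\cO_v[[y']]$, which proves \eqref{eq:eis}.

Let $\Sigma$ be a reduced divisor on $\cX$ which contains the supports of $L$, $A$ and $\Phi$. We also require it to contain every prime divisor at whose generic point the map $\cX\dashrightarrow\mathbb A^n\times\overline U$ given by the $x_i$ is not an \'etale morphism. Outside $\Sigma$, the $D^\alpha$ preserve $\cO_v$ and give coordinates on the jet bundles. From now on $C$ denotes constants independent of $T$, $b_t$, $m$ and $j$.

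Let $H:=\max_{t\in T}\delta_t(b_t)\deg F_t$ and $\epsilon:=c_1/H$. Since $\kappa(L_K)<\nu$, Proposition \ref{prop:abundant} shows that Lemma \ref{lem:key} applies over the completed local ring of each $t\in T$. Choose $m$ and $j$ which work for all of them, and define $N$ and $\rho$ as in that Lemma. Note that $\epsilon mj\leq N\leq mj$.

Set $M:=j(A_m+h_m\Phi)$. By Lemma \ref{lem:height} we have $-Cmj\Sigma\leq M\leq Cmj\Sigma$. By \eqref{eq:mult}, the space $H^0(\cX,M)\subset\bK$ spans $H^0(X_K,jA_m)$. So there are $f_1,\dots,f_\rho\in H^0(\cX,M)$ and exponents $\alpha_1,\dots,\alpha_\rho$ with $|\alpha_i|<N$ such that
\[
w:=\det\bigl(D^{\alpha_i}f_l\bigr)\neq0.
\]
By \eqref{eq:eis} we have $\operatorname{div}(w)\geq-Cmj\rho\,\Sigma$.

Let $t\in T$. If $X_t\not\subset\Sigma$, then $w$ is one of the minors in Lemma \ref{lem:key}, so it vanishes along $X_t$ to order at least $b_tN\rho/2$. If $X_t\subset\Sigma$, then \eqref{eq:eis} shows that the operators $\varpi_t^{Cmj}D^{\alpha_i}$ define integral linear forms on $J^N(M)$ at the generic point of $X_t$. So the same bound holds up to an error of $Cmj\rho$. Altogether
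\[
\operatorname{div}(w)\geq\frac{N\rho}2\sum_{t\in T}b_tX_t-Cmj\rho\,\Sigma.
\]
Intersect with $\Theta^n$, where $\Theta$ is a fixed ample divisor on $\cX$. The left-hand side has degree zero, and all fibers have the same positive degree. Therefore
\[
\sum_{t\in T}b_t\leq\frac{Cmj}{N}\leq\frac C\epsilon=\frac C{c_1}H,
\]
which is the required inequality. \qed

\begin{remark}
Theorem \ref{thm:formula} fails if $K_X+B$ is replaced by an arbitrary line bundle which is semiample on $X_k$. A non-torsion line bundle on an elliptic curve with trivial reduction has $\delta=1$, but none of its positive powers has a section on the generic fiber. The adjoint form of $L$ enters our proofs only through Lemma \ref{lem:height}.
\end{remark}

\begin{remark}
The equicharacteristic examples of \cite{Bri} are admissible if the coefficient of the boundary is chosen with denominator prime to $p$. There $\delta(\infty)$ is the degree of the Frobenius morphism in the Stein factorization of the special fiber. The proof of Proposition \ref{prop:ratio} does not use the characteristic of $K$. So the formula of Theorem \ref{thm:formula} also holds in mixed characteristic whenever $K_{X_K}+B_K$ is abundant.
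\end{remark}

\end{document}
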